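\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\renewcommand\AA{{\mathbb A}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\calO{{\mathcal O}}
\newcommand\calS{{\mathcal S}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\calY{{\mathcal Y}}
\newcommand\Schur{{\mathbb S}}
\newcommand\Gr{{\mathrm{Gr}}}
\newcommand\Grkn{\Gr_k(\AA^n)}
\newcommand\St{{\mathrm{St}}}
\newcommand\barPi{{\overline\Pi}}
\newcommand\barX{{\overline X}}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Singularities of matrix positroid varieties]
{Cyclic rank conditions, Schubert problems, and \\
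  the singularities of matrix positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bounding the ranks of intervals of columns in a matrix, as in
  \cite{Knutson}, gives a normal Cohen-Macaulay variety. With cyclic
  intervals the same holds among matrices of full rank, by the theory of
  positroid varieties. The behavior at the remaining matrices was left
  open in \cite{Knutson}.

  We show that for \emph{almost every} positroid variety, the corresponding
  variety of matrices is neither normal nor Cohen-Macaulay. These varieties
  are always regular in codimension one, and the Cohen-Macaulay ones have
  rational singularities; in corank two we determine which those are.

  The failure comes from Schubert calculus. Every Grassmannian Schubert
  problem appears in these singularities, with one branch for each
  solution. Already in corank two, the equations can require exponentially
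  large degree, and testing membership is NP-hard.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{Intervals and cyclic intervals}\label{ssec:intervals}

We work over $\CC$. Let $M_{k,n}$ be the space of $k\times n$ matrices, and
$\St_{k,n}$ the open set of those of rank $k$, which maps to $\Grkn$ by
taking row spans. For $J\subseteq [n]:=\{1,\ldots,n\}$, write $M_J$ for the
submatrix of $M$ on the columns $J$.

A \defn{cyclic interval} is a set of consecutive elements of $\ZZ/n$.
Prescribe the rank $r_J$ of $M_J$ for every cyclic interval $J$. If the
resulting subset of $\Grkn$ is nonempty, its closure $\Pi$ is a
\defn{positroid variety}. We use the following facts from \cite{KLS}.
\begin{itemize}
\item $\Pi$ is irreducible, normal, and Cohen-Macaulay, with rational
  singularities.
\item As a set, $\Pi$ is defined by the inequalities $\rank M_J\leq r_J$.
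\item As a subscheme of $\Grkn$, it is defined by the vanishing of some
  Pl\"ucker coordinates.
\end{itemize}
The \defn{matrix positroid variety} $\barPi\subseteq M_{k,n}$ is the closure
of the preimage of $\Pi$ in $\St_{k,n}$.

Suppose that only ordinary intervals are needed to define $\Pi$. This covers
Schubert and Richardson varieties, and all the varieties met in Vakil's
geometric Littlewood-Richardson rule \cite{Vakil}. On the way to his puzzle
rule for equivariant $K$-theory, Knutson \cite[theorem 1.8]{Knutson} proved
that $\barPi$ is then cut out by the same rank conditions, and is normal and
Cohen-Macaulay with rational singularities. He left open whether this
persists for cyclic intervals \cite[\S 1.4]{Knutson}. There were further
grounds for optimism: matrix Schubert varieties have these properties
\cite{Fulton}, and the matrix varieties over torus orbit closures in $\Grkn$
have rational singularities \cite{BF}.

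Our main result is that it almost never persists.

\begin{Theorem}\label{thm:almostall}
  Among all positroid varieties $\Pi$ in the Grassmannians $\Grkn$,
  $0\leq k\leq n$, the proportion for which $\barPi$ is either normal or
  Cohen-Macaulay tends to $0$ as $n\to\infty$.
\end{Theorem}

The subscheme of $M_{k,n}$ defined by the cyclic rank conditions is then
almost never normal either. Being a cone it is connected, so if it is normal
it is integral, and equals $\barPi$.

A concrete example is the variety of $6\times 8$ matrices in
\S\ref{sec:example}, and proposition~\ref{prop:four} gives a combinatorial
condition that forces the same behavior.

\subsection{What remains true}\label{ssec:general}

Let $\calS$ be the tautological subbundle on $\Grkn$, and $\Schur_\lambda$
the Schur functor of a partition $\lambda$. The total space
$$ Z := \{ (V,M)\in \Pi\times M_{k,n} \ :\ \text{the rows of $M$ lie in $V$} \} $$
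of $\calS^{\oplus k}|_\Pi$ has a projective birational map
$\psi: Z\to \barPi$, which we call the \defn{collapse}, after Kempf
\cite{Kempf}.

\begin{Theorem}\label{thm:general}
  Let $\Pi\subseteq\Grkn$ be any positroid variety.
  \begin{enumerate}
  \item $\barPi$ is regular in codimension one. In particular, if it is
    Cohen-Macaulay then it is normal.
  \item The normalization of $\barPi$ is Cohen-Macaulay iff it has rational
    singularities, iff $H^i(\Pi,\Schur_\lambda\calS^*)=0$ for all $\lambda$
    and all $i>0$.
  \item $\barPi$ is normal iff the restriction
    $H^0(\Grkn,\Schur_\lambda\calS^*)\to H^0(\Pi,\Schur_\lambda\calS^*)$
    is onto for all $\lambda$.
  \end{enumerate}
  Hence $\barPi$ is Cohen-Macaulay iff it is normal with rational
  singularities.
\end{Theorem}

For powers of the Pl\"ucker line bundle, the restriction in (3) is always
onto \cite{KLS}. By theorem~\ref{thm:almostall}, on almost every positroid
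variety this fails for some bundle $\Schur_\lambda\calS^*$.

\subsection{Schubert problems as singularities}\label{ssec:schubert}

For a word $\lambda$ of $0$s and $1$s, of length $w$ and with $d$ $1$s, let
$$ \barX_\lambda := \{N\in M_{d,w}\ :\
   \rank N_{[1,j]}\leq \lambda_1+\cdots+\lambda_j \text{ for all } j\}. $$
This is irreducible \cite{Fulton}, and the row spans of its full rank
elements form the Schubert variety $X_\lambda\subseteq \Gr_d(\AA^w)$.

\begin{Theorem}\label{thm:schubert}
  Let $Y\subseteq\Gr_d(\AA^w)$ be a nonempty intersection of general
  translates of $s\geq 2$ Schubert varieties. There is an explicit positroid
  variety $\Pi\subseteq\Gr_{sw-d}(\AA^{sw})$ whose collapse has $Y$ as a
  fiber, with the following properties.
  \begin{enumerate}
  \item If $Y$ consists of $c$ points, then near a suitable matrix,
    $\barPi$ is \'etale locally a union of exactly $c$ smooth branches.
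  \item If $H^i(Y,\calO_Y)\neq 0$ for some $i>0$, then the normalization of
    $\barPi$ is not Cohen-Macaulay.
  \end{enumerate}
\end{Theorem}

Taking $s=3$, every nonzero Littlewood-Richardson coefficient counts the
branches of an associated matrix positroid variety. Five general Schubert
divisors in $\Gr_2(\AA^5)$ meet in an elliptic curve, so by (2), normalizing
does not repair the singularities.

\subsection{Corank two}\label{ssec:corank}

Let $d:=n-k$. Taking $M\in\St_{k,n}$ to its kernel identifies $\Grkn$ with
$\Gr_d(\AA^n)$, and $\Pi$ with a positroid variety $\Pi^\perp$
(see \S\ref{sec:collapse}). When $d=2$, represent a general point of
$\Pi^\perp$ by a $2\times n$ matrix and sort its nonzero columns into
parallel classes. Let $s(\Pi)$ be the number of classes with at least two
members.

\begin{Theorem}\label{thm:corank}
  For a positroid variety $\Pi\subseteq\Gr_{n-2}(\AA^n)$, the following are
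  equivalent: $\barPi$ is normal; $\barPi$ is Cohen-Macaulay; $\barPi$ is
  normal with rational singularities; $s(\Pi)\leq 3$.
\end{Theorem}

The simplest such varieties are the $\Pi_s\subseteq\Gr_{2s-2}(\AA^{2s})$,
$s\geq 2$, defined by the vanishing of the $s$ maximal minors that omit
columns $\{1,2\},\{3,4\},\ldots,\{2s-1,2s\}$ respectively. Recall that in the
interval case $\barPi$ is cut out by minors, which have degree at most $k$,
and membership in it can be tested in polynomial time.

\begin{Theorem}\label{thm:murphy}
  \begin{enumerate}
  \item Every projective scheme is isomorphic to a fiber of the collapse
    onto some $\barPi_s$.
  \item Any collection of polynomials whose zero set is
    $\barPi_{2e+1}\subseteq M_{4e,4e+2}$ contains one of degree at least
    the Catalan number $\frac{1}{e+1}\binom{2e}{e}$.
  \item Given $s$ and an integer matrix $M$, it is NP-hard to decide whether
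    $M\in\barPi_s$.
  \end{enumerate}
\end{Theorem}

The closest antecedents we know of concern quivers. Zwara \cite{Zwara} found
an orbit closure for the Kronecker quiver that is neither unibranch nor
Cohen-Macaulay, and Chindris \cite{Chindris} carried this to the other quivers
of infinite type. The threshold in theorem~\ref{thm:corank} is the familiar
one between three subspaces and four. The Veronese argument for
theorem~\ref{thm:murphy}(1) is similar to Reineke's proof that every
projective variety is a quiver Grassmannian \cite{Reineke}. Cohomology of
collapses is computed as in \cite{Kempf,Weyman}, and was applied to matrix
varieties over torus orbit closures in \cite{BF}.

Two problems are not solved here. We do not classify the normal $\barPi$
beyond corank two. Nor do we extend the positive $K$-theory rule of
\cite{Knutson} to all positroid varieties. (In ordinary cohomology their
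classes are given by Schubert structure constants of the flag manifold
\cite{KLS}, for which Hodges and Yin \cite{HY} now have a counting rule.)
Theorem~\ref{thm:almostall} does close off one approach: $\barPi$ can almost
never be Gr\"obner degenerated to the Stanley-Reisner scheme of a shellable
complex.

\section{The collapse}\label{sec:collapse}

Let $\pr_J:\AA^n\to\AA^J$ be the coordinate projection. If $M\in\St_{k,n}$
has kernel $K$, then
$$ \rank M_J \ =\ |J|-\dim (K\cap \AA^J)\ =\ |J|-d+\dim\pr_{J^c}K . $$
The last term is the rank of the columns $J^c$ of a matrix with row span $K$.
The complement of a cyclic interval is a cyclic interval, so $\Pi$ is a
positroid variety iff $\Pi^\perp$ is one.

To recognize positroid varieties, note that an \emph{irreducible} set defined
by upper bounds on the ranks of cyclic intervals is one. It is a finite union
of sets on which all those ranks are prescribed, and one of them is dense.

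The collapse $\psi$ is projective, and an isomorphism over
$\barPi\cap\St_{k,n}$. Its source $Z$ is locally $\Pi\times M_{k,k}$, hence is
integral, normal, and Cohen-Macaulay with rational singularities. As schemes,
\begin{equation}\label{eq:fiber}
  \psi^{-1}(M)\ =\ \Pi\cap\{V : V\supseteq \text{row span of }M\}
  \ \cong\ \Pi^\perp\cap\Gr_d(\ker M).
\end{equation}
Thus $M\in\barPi$ iff $\ker M$ contains a member of $\Pi^\perp$. If the
scheme \eqref{eq:fiber} is disconnected, then $\barPi$ is not normal at $M$,
by Zariski's connectedness theorem.

Assume $k\geq1$, the case $k=0$ being trivial. The wedge of the rows of $M$
is a section of $\det\calS$ on $Z$. Its zero scheme $D$ is an integral
Cartier divisor, locally $\Pi\times\{\det=0\}$, and $\psi(D)$ is the set of
matrices in $\barPi$ of rank less than $k$.

\begin{Lemma}\label{lem:linear}
  Let $\eta$ be the generic point of $\psi(D)$. The scheme $\psi^{-1}(\eta)$
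  is the generic fiber of $D\to\psi(D)$. It is a projective space $\PP^j$
  over the residue field of $\eta$, on which $\calO(D)$ restricts to
  $\calO(-1)$.
\end{Lemma}

\begin{proof}
  The matrix $\eta$ has rank $k-1$. So the wedge of its rows is zero, and the
  fiber is a subscheme of $D$. The $k$-planes containing a given
  $(k-1)$-plane form a linear subspace in the Pl\"ucker embedding, and $\Pi$
  is cut out of $\Grkn$ by linear equations. Hence the scheme
  \eqref{eq:fiber} is a linear subspace. Finally, $\calO(D)$ is the pullback
  of $\det \calS=\calO(-1)$.
\end{proof}

We will use Kempf's criterion \cite[theorem 5.10]{KM}: a normal variety $X$,
with a resolution $f:\widetilde X\to X$, has rational singularities iff it is
Cohen-Macaulay and $f_*\omega_{\widetilde X}=\omega_X$.

\begin{proof}[Proof of theorem \ref{thm:general}]
  (1) Away from $\psi(D)$, the variety $\barPi$ is isomorphic to an open
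  subset of $Z$, so is normal. If $\psi(D)$ has codimension at least two we
  are done. Otherwise $j=0$ in lemma~\ref{lem:linear}. Then $\psi$ is finite
  near $\eta$, and $\calO_\barPi\to\psi_*\calO_Z$ is onto at $\eta$ by
  Nakayama's lemma. So $\psi$ is an isomorphism near $\eta$, and $\barPi$ is
  normal there too. The second statement is Serre's criterion.

  (3) By the Cauchy formula,
  \begin{equation}\label{eq:cauchy}
    H^i(Z,\calO_Z)\ =\ \bigoplus_\lambda
    H^i(\Pi,\Schur_\lambda\calS^*)\otimes \Schur_\lambda\CC^k .
  \end{equation}
  For $i=0$ this is the coordinate ring of the normalization $X$ of $\barPi$.
  By Cauchy and Borel-Weil, the coordinate ring of $M_{k,n}$ is the same sum
  with $\Grkn$ in place of $\Pi$, and $\barPi$ is normal iff the latter ring
  maps onto the former.

  (2) Let $\psi':Z\to X$ be the induced map. Since $Z$ has rational
  singularities and $X$ is affine, $X$ has rational singularities iff
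  \eqref{eq:cauchy} vanishes for all $i>0$. By Kempf's criterion, applied to
  $Z$ and to $X$, it remains to show that $\psi'_*\omega_Z=\omega_X$ always.

  Take a section of $\omega_X$ on an open set $U$, that is, a rational top
  form with no poles along divisors of $U$. We must show that it has no poles
  on $\psi'^{-1}(U)$. The only divisor $\psi'$ can contract is $D$. So assume
  that $D$ is contracted, i.e.\ $j\geq1$, that $U$ meets $\psi'(D)$, and that
  the form has a pole of order exactly $m\geq 1$ along $D$. By adjunction it
  restricts to a generically nonzero section of
  $$ \omega_Z(mD)|_D\ =\ \omega_D\otimes\calO\big((m-1)D\big) $$
  on $D\cap\psi'^{-1}(U)$. This open set contains the generic fiber $\PP^j$
  of lemma~\ref{lem:linear}. We obtain a nonzero section of
  $\calO_{\PP^j}(-j-m)$, which is impossible.
\end{proof}

\section{The positroid variety of a Schubert problem}\label{sec:schubert}

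We first choose coordinates near matrices of rank $k-e$. Let $w:=d+e$, so that
$k-e=n-w$. Let $\Omega\subseteq M_{k,n}$ be the affine open set on which the
upper right $(n-w)\times(n-w)$ block is invertible. Each $M\in\Omega$ factors
uniquely as
\begin{equation}\label{eq:factor}
  M\ =\ \begin{bmatrix} A&0\\ B&Id_e\end{bmatrix}
        \begin{bmatrix} -G^T& Id_{n-w}\\ \phi&0\end{bmatrix},
  \qquad G\in M_{w,n-w},\quad \phi\in M_{e,w},
\end{equation}
with $A$ invertible. Let $W_G\cong\AA^w$ be the row span of $[Id_w\,|\,G]$.
Then $\ker M$ is the kernel of $\phi$ on $W_G$. Define
$$ \calY := \{(G,K)\ :\ K\in\Pi^\perp,\ K\subseteq W_G\}, $$
which is projective over $M_{w,n-w}$, with fibers
$Y_G:=\Pi^\perp\cap\Gr_d(W_G)$. Then
\begin{equation}\label{eq:local}
  \psi^{-1}(\Omega)\ \cong\ \{(A,B)\}\times
  \{(G,K,\phi)\ :\ (G,K)\in\calY,\ \phi|_K=0\}.
\end{equation}
The second factor is a vector bundle over $\calY$. In particular $\calY$ is
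integral if it is nonempty, because $Z$ is.

\begin{proof}[Proof of theorem \ref{thm:schubert}]
  Let the Schubert varieties be $X_{\lambda^1},\ldots,X_{\lambda^s}$, and
  $n:=sw$. Define $\Pi^\perp$ to consist of the row spans of the full rank
  matrices
  $$ [\,N_1\,|\,\cdots\,|\,N_s\,],\qquad N_a\in\barX_{\lambda^a}. $$
  It is irreducible and is defined by rank conditions on intervals, so it is a
  positroid variety. Write $[Id_w\,|\,G]=[g_1|\cdots|g_s]$ in square blocks.
  When these are invertible,
  $$ Y_G\ \cong\ X_{\lambda^1}\,g_1^{-1}\ \cap\ \cdots\ \cap\
     X_{\lambda^s}\,g_s^{-1} $$
  as schemes. For general $G$ this is $Y$, and it is the fiber of $\psi$ over
  a matrix \eqref{eq:factor} with $\phi=0$.

  (1) The map $\calY\to M_{w,n-w}$ is proper and generically finite, so it is
  finite \'etale of degree $c$ over a dense open set. After an \'etale base
  change it is a disjoint union of sections $K_1(G),\ldots,K_c(G)$. By
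  \eqref{eq:local}, the variety $\barPi$ becomes the reduced union of the $c$
  distinct smooth varieties
  $$ \{(A,B,G,\phi)\ :\ \phi|_{K_i(G)}=0\}. $$
  These have the same dimension, and all pass through each point with
  $\phi=0$.

  (2) By generic base change, $H^i(\calY,\calO_\calY)\neq0$. The structure
  sheaf of the base of a vector bundle is a summand of the pushforward of the
  structure sheaf of the total space. So \eqref{eq:local} gives
  $H^i(\psi^{-1}(\Omega),\calO_Z)\neq0$. As $\Omega$ is affine,
  $R^i\psi_*\calO_Z\neq 0$. Hence \eqref{eq:cauchy} is nonzero, and
  theorem~\ref{thm:general}(2) applies.
\end{proof}

In this construction $\Pi^\perp$ is defined by ordinary intervals, so its own
matrix variety has rational singularities. Thus $\Pi$ and $\Pi^\perp$, although
isomorphic, can have very different matrix varieties.

\section{A detailed example: $k=6$, $n=8$}\label{sec:example}

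The variety $\Pi_s^\perp\subseteq\Gr_2(\AA^{2s})$ consists of the row spans of
$2\times2s$ matrices in which columns $2a-1$ and $2a$ are dependent, for each
$a$. These $s$ determinants involve disjoint variables, so they define an
integral scheme. Let $W\subseteq\AA^{2s}$ be a subspace, and let
$\alpha_1,\beta_1,\ldots,\alpha_s,\beta_s\in W^*$ be the restrictions of the
coordinates. Then as schemes,
\begin{equation}\label{eq:pairs}
  \Pi_s^\perp\cap\Gr_2(W)\ =\
  \{K\in\Gr_2(W)\ :\ (\alpha_a\wedge\beta_a)|_K=0,\ a=1,\ldots,s\}.
\end{equation}

Take $s=4$, and
$$ M_0\ :=\ \begin{bmatrix}
  1&0&1&0&-1&0&0&0\\
  0&1&0&1&0&-1&0&0\\
  1&0&2&0&0&0&-1&0\\
  0&1&0&3&0&0&0&-1\\
  0&0&0&0&0&0&0&0\\
  0&0&0&0&0&0&0&0
\end{bmatrix}. $$
Its kernel $W_0$ has coordinates $x,y,z,t$, and the four pairs are
\begin{equation}\label{eq:fourpairs}
  (x,\ y),\qquad (z,\ t),\qquad (x+z,\ y+t),\qquad (x+2z,\ y+3t).
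\end{equation}
They span four pairwise complementary planes in $W_0^*$. So \eqref{eq:pairs}
asks for the lines meeting four skew lines in $\PP^3$. In Pl\"ucker
coordinates the equations are
$$ p_{xy}=p_{zt}=0,\qquad p_{xt}+p_{zy}=0,\qquad 3p_{xt}+2p_{zy}=0, $$
and the Pl\"ucker relation reduces to $p_{xz}p_{yt}=0$. The fiber over $M_0$
is therefore two reduced points,
$$ K_1=\{y=t=0\},\qquad K_2=\{x=z=0\}. $$
Hence $\barPi_4$ is not normal, and by theorem~\ref{thm:general}(1) it is not
Cohen-Macaulay.

To see the two branches, put a variable $2\times4$ matrix $\phi$ in the lower
left corner of $M_0$. The result lies in $\barPi_4$ iff columns $1,3$ of $\phi$
vanish or columns $2,4$ do. This slice is a union of two $4$-planes meeting in
one point.

The criterion in theorem~\ref{thm:general}(3) gives an independent check. Let
$\lambda=(2,2,2,2)$, and tensor the Koszul complex of the four equations of
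$\Pi_4$ with $\Schur_\lambda\calS^*$. Adding $(7,6,\ldots,0)$ to the weight of
$\Schur_\lambda\calS^*\otimes\calO(-j)$, for $j=1,2,3,4$, gives
\begin{gather*}
  (8,7,6,5,2,1,1,0),\qquad (7,6,5,4,1,0,1,0),\\
  (6,5,4,3,0,-1,1,0),\qquad (5,4,3,2,-1,-2,1,0).
\end{gather*}
By Bott's theorem the first three bundles have no cohomology, and the last has
only a one-dimensional $H^4$. So the restriction of sections to $\Pi_4$ has a
one-dimensional cokernel.

\section{Finding four lines in a random positroid}\label{sec:random}

In this section $r(J)$ denotes $\dim\pr_JK$ for a general $K\in\Pi^\perp$. We
first give a condition under which the example reappears inside $\barPi$.

\begin{Proposition}\label{prop:four}
  Let $I_1,\ldots,I_4\subseteq[n]$ be disjoint sets with $r(I_a)<|I_a|$, and
  mark a pair of elements in each. For $J\subseteq[n]$, let
  $$ m(J):=\min\big(2,\ \#\{\text{marked pairs meeting }J\}\big). $$
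  Suppose that $C\subseteq[n]$ has size $d-2$, contains every unmarked element
  of each $I_a$, contains no marked element, and satisfies
  \begin{equation}\label{eq:criterion}
    |C\cap J|+m(J)\ \leq\ r(J)\qquad\text{for all cyclic intervals }J.
  \end{equation}
  Then $\barPi$ is neither normal nor Cohen-Macaulay.
\end{Proposition}

\begin{proof}
  Place the $4$-plane $W_0$ of \S\ref{sec:example} on the eight marked
  coordinates, pair by pair, and let $W:=W_0\oplus\AA^C$. This has dimension
  $d+2$, so is the kernel of some $M\in M_{k,n}$. We claim that
  $$ \Pi^\perp\cap\Gr_d(W)\ =\ \{K_1\oplus\AA^C,\ K_2\oplus\AA^C\} $$
  as sets. Then $\psi^{-1}(M)$ is disconnected, and
  theorem~\ref{thm:general}(1) completes the proof.

  The plane $K_i$ has one-dimensional image in each marked pair, so
  $$ \dim\pr_J(K_i\oplus\AA^C)\ \leq\ m(J)+|C\cap J|. $$
  By \eqref{eq:criterion}, both spaces lie in $\Pi^\perp$.

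  Conversely, let $K\subseteq W$ lie in $\Pi^\perp$, and let $P\subseteq W^*$
  be its annihilator, a plane. Let $H_a\subseteq W^*$ be the span of the
  coordinates in $I_a$. It is the direct sum of the $a$th plane in
  \eqref{eq:fourpairs} with $(\AA^{C\cap I_a})^*$. So $\dim H_a=|I_a|$, and
  $H_a\cap H_b=0$ for $a\neq b$. Since $\dim\pr_{I_a}K<|I_a|$, there is a
  nonzero $p_a\in P\cap H_a$, and any two of these four vectors form a basis
  of $P$.

  In particular $p_a$ is a combination of two of the others, which do not
  involve the coordinates in $C\cap I_a$. Hence each $p_a$ lies in $W_0^*$.
  It follows that $K=K_0\oplus\AA^C$ for a plane $K_0\subseteq W_0$ on which
  each pair \eqref{eq:fourpairs} is dependent. By \S\ref{sec:example}, $K_0$
  is $K_1$ or $K_2$.
\end{proof}

We recall the indexing of positroid varieties \cite{Postnikov,KLS}. Letting
$d$ vary, the varieties $\Pi^\perp\subseteq\Gr_d(\AA^n)$ correspond bijectively
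to the bijections $f:\ZZ\to\ZZ$ with $f(i+n)=f(i)+n$ and $i\leq f(i)\leq i+n$.
Under this correspondence,
$$ r([a,b])\ =\ \#\{i\in[a,b]\ :\ f(i)>b\}. $$
Such an $f$ amounts to a permutation $\pi$ of $\ZZ/n$, together with a choice
of $f(i)=i$ or $f(i)=i+n$ at each fixed point.

For an interval $J=[a,b]$ of length less than $n$, put
$$ A(J):=\#\{i\in J: f(i)\in J\},\qquad A^*(J):=\#\{i\in J: f(i)-n\in J\}. $$
Then
\begin{equation}\label{eq:ranks}
  r(J)=|J|-A(J),\qquad r(J^c)=d-A^*(J).
\end{equation}
The second equation comes from splitting the count $d=r([a,a+n-1])$ into
$i\in J$ and $i\notin J$. Say that $J$ \defn{contains the chord at $i$} if it
contains both $i$ and $\pi(i)$. It contains $A(J)+A^*(J)$ chords.

\begin{Lemma}\label{lem:typical}
  Let $L:=\lceil\log n\rceil$. The proportion of $f$ having all of the
  following properties tends to $1$.
  \begin{enumerate}
  \item At least four $i\in\ZZ/n$ have $\pi(i)-i\in\{1,\ldots,L\}$, and at
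    most $L$ have $\pi(i)-i\in\{-1,0,1\}$.
  \item No cyclic interval of length at most $2n^{1/4}$ contains two chords.
  \item $A(J),A^*(J)\leq|J|/3$ whenever $n^{1/4}\leq|J|\leq n/2$.
  \item $|d-n/2|\leq n^{2/3}$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  First let $\pi$ be a uniformly random permutation. We show that with
  probability tending to $1$, the properties hold for every $f$ lying over
  $\pi$.

  The first count in (1) has mean $L$ and variance at most $L+L^2/(n-1)$, and
  the second has mean $3$. Apply the inequalities of Chebyshev and Markov.

  For (2), there are $O(n^{7/4})$ ways to choose $i\neq j$ and values for
  $\pi(i),\pi(j)$, all within distance $2n^{1/4}$ of $i$. Each choice occurs
  with probability at most $1/(n(n-1))$.

  For (3), $A(J)$ is at most the number $T$ of $i\in J$ such that $\pi(i)$
  lies in $J$, weakly after $i$. The mean of $T$ is
  $|J|(|J|+1)/(2n)\leq(|J|+1)/4$. Reveal the values $\pi(i)$, $i\in J$, one at
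  a time. Exchanging two values of $\pi$ changes $T$ by at most $2$, so the
  conditional expectation of $T$ moves by at most $2$ at each step. By Azuma's
  inequality, $T$ exceeds its mean by $u$ with probability at most
  $\exp(-u^2/(8|J|))$. Take $u=|J|/13$, and sum over the at most $n^2$
  intervals. The same argument applies to $A^*(J)$.

  For (4), $d$ differs from $\#\{i\in[n]:\pi(i)<i\}$ by at most the number
  $\fix(\pi)$ of fixed points, which is at most $L$ by (1). That count has
  mean $(n-1)/2$, and Azuma's inequality applies again.

  It remains to account for the $2^{\fix(\pi)}$ choices of $f$ over each $\pi$.
  The mean of $4^{\fix(\pi)}$ is $\sum_{j\leq n}3^j/j!<25$. By Cauchy-Schwarz,
  a set of permutations of probability $\epsilon$ has at most
  $5\sqrt\epsilon\, n!$ choices of $f$ lying over it. There are at least $n!$
  choices of $f$ in all.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:almostall}]
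  Let $n$ be large, and let $f$ have the properties in
  lemma~\ref{lem:typical}. We construct the data of
  proposition~\ref{prop:four}, starting with a fractional version of $C$.

  Choose four $i$ with $1\leq f(i)-i\leq L$, and let $I_1,\ldots,I_4$ be the
  intervals $[i,f(i)]$, with their endpoints marked. They are disjoint by (2),
  and $r(I_a)<|I_a|$ by \eqref{eq:ranks}. Call any \emph{other} $i$ with
  $\pi(i)-i\in\{-1,0,1\}$ \defn{exceptional}. By (2), no exceptional $i$ lies
  in an $I_a$. Define $x\in[0,1]^n$ by
  $$ x_j:=\begin{cases}
    0&\text{if $j$ is marked, or is exceptional with }f(j)-j\leq 1,\\
    1&\text{if $j$ is interior to some $I_a$, or is exceptional with }
       f(j)-j\geq n-1,\\
    \theta&\text{otherwise,}
  \end{cases} $$
  where $\theta$ is chosen to make $\sum_jx_j=d-2$. The first two cases occur
  at most $5L+4$ times, so by (4) we have $0.4\leq\theta\leq0.6$.

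  We claim that every cyclic interval $J$ with $|J|\leq n/2$ satisfies
  \begin{equation}\label{eq:fractional}
    \sum_{j\in J}(1-x_j)\ \geq\ A(J)+m(J),\qquad\qquad
    \sum_{j\in J}x_j\ \geq\ A^*(J).
  \end{equation}
  If $|J|\geq n^{1/4}$, both sums are at least $0.4(|J|-5L-4)\geq|J|/3+2$, and
  (3) applies. Otherwise, apply (2) to $J$ enlarged by $L$ steps in each
  direction. There are three cases.
  \begin{itemize}
  \item $J$ meets some $I_a$. Then it meets no other, and the only chord it
    can contain is that of $I_a$. So $A^*(J)=0$, and $A(J)+m(J)$ is the number
    of endpoints of $I_a$ in $J$. At those, $x_j=0$.
  \item $J$ contains an exceptional $i$. Then $m(J)=0$, and the only chord $J$
    can contain is the one at $i$. If $A(J)=1$ then $x_i=0$, and if $A^*(J)=1$
    then $x_i=1$.
  \item Neither holds. Then $m(J)=0$ and $x_j=\theta$ throughout $J$. There is
    at most one chord in $J$. If there is one, then $|J|\geq3$, and both sums
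    exceed $1$.
  \end{itemize}
  This proves the claim.

  By \eqref{eq:ranks}, the first inequality in \eqref{eq:fractional} says that
  \begin{equation}\label{eq:all}
    \sum_{j\in J}x_j\ \leq\ r(J)-m(J).
  \end{equation}
  The second gives $\sum_{j\notin J}x_j\leq d-2-A^*(J)=r(J^c)-2$, which implies
  \eqref{eq:all} for $J^c$. For $J=[n]$, \eqref{eq:all} is an equality. So
  \eqref{eq:all} holds for all cyclic intervals.

  Finally we round, letting
  $$ C:=\big\{j\in[n]\ :\ \lfloor x_1+\cdots+x_j\rfloor>
     \lfloor x_1+\cdots+x_{j-1}\rfloor\big\}. $$
  Since $\sum_jx_j$ is an integer, $|C\cap J|$ is the floor or the ceiling of
  $\sum_{j\in J}x_j$ for every cyclic interval $J$. Hence $|C|=d-2$, and $C$
  contains each $j$ with $x_j=1$ and no $j$ with $x_j=0$. The right side of
  \eqref{eq:all} is an integer, so \eqref{eq:criterion} follows.
  Proposition~\ref{prop:four} now applies.
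\end{proof}

\section{Proof of the corank two theorems
  \ref{thm:corank}-\ref{thm:murphy}}\label{sec:corank}

We use two standard tools. The first is the Kempf-Lascoux-Weyman technique
\cite[theorems 5.1.2, 5.1.3]{Weyman}. Suppose that a subbundle of a trivial
bundle $B\times E$, over a smooth projective variety $B$, projects birationally
onto $X\subseteq E$. Let $\xi$ be the dual of the quotient bundle, and
$$ F_m:=\bigoplus_{j\geq0}H^j\big(B,\ \textstyle\bigwedge^{m+j}\xi\big). $$
If $F_m=0$ for $m<0$, and $F_0=H^0(B,\calO_B)$, then $X$ is normal with rational
singularities.

The second is a case of Bott's theorem \cite[\S4.1]{Weyman}. Let $\calQ$ be the
quotient bundle on $\Gr_q(\AA^k)$, and $\mu$ a nonempty partition. If
$\Schur_\mu\calQ^*$ has nonzero cohomology, then it lies in a single degree
$qt$, for some $t\geq1$ with $\mu_t\geq q+t$.

\begin{proof}[Proof of theorem \ref{thm:corank}]
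  A nontrivial rank condition on a $2\times n$ matrix says that some columns
  vanish, or that some columns are parallel. Remove the columns that vanish on
  $\Pi^\perp$, and group the others into classes by the equivalence relation
  generated by lying in a common cyclic interval of generic rank $1$. The full
  rank matrices that vanish on the removed columns, and have rank at most $1$
  on each class, satisfy all the rank conditions of $\Pi^\perp$. They also
  include its general point. So they define $\Pi^\perp$, and the classes are
  the parallel classes of a general point.

  Let $B_1,\ldots,B_s$ be the classes of sizes $b_1,\ldots,b_s\geq2$, and let
  $B_0$ be the union of the classes of size one. Then $K\in\Pi^\perp$ iff
  \begin{equation}\label{eq:lines}
    K\ \subseteq\ \AA^{B_0}\oplus u_1\oplus\cdots\oplus u_s
    \qquad\text{for some lines }u_i\subseteq\AA^{B_i}.
  \end{equation}

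  If $s\geq4$, apply proposition~\ref{prop:four} with $I_a$ a pair of elements
  of $B_a$, and $C=\emptyset$. Condition \eqref{eq:criterion} holds because
  columns in different classes are generically independent. So $\barPi$ is
  neither normal nor Cohen-Macaulay.

  It remains to show that $\barPi$ is normal with rational singularities when
  $s\leq3$. Let $q:=|B_0|+s-2$, and
  $$ B:=\Gr_q(\AA^k)\times\PP^{b_1-1}\times\cdots\times\PP^{b_s-1}. $$
  Over $(U,u_1,\ldots,u_s)\in B$, consider the matrices $M$ that map the
  $(q+2)$-dimensional space in \eqref{eq:lines} into $U$. They form a subbundle
  of $B\times M_{k,n}$, whose image is $\barPi$ by \eqref{eq:fiber}. The map is
  birational, since a general $M\in\barPi$ determines $u_i=\pr_{B_i}\ker M$, and
  then $U$. Here
  $$ \xi\ =\ \calQ^*\otimes
     \big(\AA^{B_0}\oplus\calO_1(-1)\oplus\cdots\oplus\calO_s(-1)\big), $$
  so the exterior algebra of $\xi$ is the direct sum of the bundles
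  $$ \textstyle\bigwedge^{j_0}(\calQ^*\otimes\AA^{B_0})\ \otimes\
     \bigotimes_{i=1}^s\Big(\bigwedge^{j_i}\calQ^*\otimes\calO_i(-j_i)\Big). $$

  Assume that $j_0,\ldots,j_s$ are not all zero, and consider a summand
  $\Schur_\mu\calQ^*\otimes\bigotimes_i\calO_i(-j_i)$ contributing to $F_m$. We
  must show $m\geq1$. Let $a\leq s$ be the number of $i\geq1$ with $j_i>0$. For
  each such $i$ we need $j_i\geq b_i$, and the cohomology on $\PP^{b_i-1}$ is in
  degree $b_i-1$. The cohomology on the Grassmannian is in degree $qt$, where
  $t\geq 1$ and $\mu_t\geq q+t$. By the Pieri rule, each of the $a$ exterior
  powers supplies at most one box to each row of $\mu$, so
  $j_0\geq t(q+t-a)$. Therefore
  $$ m\ \geq\ a+j_0-qt\ \geq\ a+t(t-a)\ =\ 1+(t-1)(t+1-a). $$
  Since $a\leq3$, this is at least $1$.
\end{proof}

For the last theorem, observe that the data in \eqref{eq:pairs} can be
prescribed freely. Any $2s$ functionals spanning $W^*$ embed $W$ in $\AA^{2s}$,
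and if $\dim W\geq2$ then $W$ is the kernel of a $(2s-2)\times2s$ matrix.

\begin{proof}[Proof of theorem \ref{thm:murphy}]
  (1) After a Veronese embedding, a projective scheme $Y$ is cut out of some
  $\PP(U)$, $\dim U\geq2$, by binomial quadrics and linear forms. Multiply each
  linear form by each variable. Then all the equations have the form
  $ab-a'b'$, with $a,b,a',b'\in U^*$ (possibly zero).

  Let $W:=U\oplus U$, with coordinates $x_i$ and $y_i$, and begin with the pairs
  $(x_i,x_j)$ and $(y_i,y_j)$, $i<j$. They cut $\Gr_2(W)$ down to its
  intersection with $\PP(U\otimes U)$. As a scheme this is the Segre variety
  $\PP(U)\times\PP(U)$, because the Pl\"ucker quadrics restrict to the
  $2\times2$ minors. On it, the pair
  $$ \big(\,a(x)+b'(y),\ \ a'(x)+b(y)\,\big) $$
  imposes the equation $a(x)b(y)-a'(x)b'(y)=0$. Use such pairs to impose the
  equations $x_iy_j-x_jy_i=0$ of the diagonal, and then the equations of $Y$.
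  The scheme \eqref{eq:pairs} is now $Y$.

  (2) Let $\dim W=e+2$, and choose $2e$ general pairs. By Kleiman's theorem
  \cite{Kleiman} they cut out $c$ distinct planes $K_1,\ldots,K_c$, where
  $c=\frac1{e+1}\binom{2e}{e}$ is the degree of $\Gr_2(W)$. For general
  $\alpha\in W^*$, the $K_i\cap\ker\alpha$ are $c$ distinct lines. For general
  $\beta,\beta'\in W^*$, the form $\beta+t\beta'$ vanishes on one of these lines
  for exactly $c$ values of $t$. Take $(\alpha,\ \beta+t\beta')$ as the last
  pair, so that \eqref{eq:pairs} is nonempty for exactly those values.

  Use the first $e+2$ functionals as a basis of $W^*$. The relations expressing
  the others in this basis, together with $e$ zero rows, form a matrix
  $M(t)\in M_{4e,4e+2}$ with kernel $W$. Its entries have degree at most $1$ in
  $t$. So $\barPi_{2e+1}$ meets an affine line in exactly $c$ points. Any
  polynomial of degree less than $c$ that vanishes on $\barPi_{2e+1}$ therefore
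  vanishes on that whole line.

  (3) Given positive integers $a_1,\ldots,a_m$, $m\geq2$, it is NP-complete to
  decide whether some signed sum $\sum\pm a_i$ is zero \cite{Karp}. This happens
  iff the subscheme of $\PP^{m-1}$ defined by
  $$ x_i^2-x_1^2=0\quad(i=2,\ldots,m),\qquad x_1\sum_ia_ix_i=0 $$
  is nonempty. These equations are already of the form used in (1). That
  construction gives $s=O(m^2)$ pairs of integer functionals. Linear algebra
  then produces, in polynomial time, an integer matrix $M$ with kernel $W$, and
  $M\in\barPi_s$ iff the subscheme is nonempty.
\end{proof}

\end{document}
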